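\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\overline{B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\theenumi}{\roman{enumi}}

\numberwithin{equation}{section}

\begin{document}

\title{No Jordan curve is a Julia set in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fletcher and Martin showed that the Julia set of a uniformly quasiregular mapping of $S^n$, $n\ge 3$, cannot be a quasicircle, and left open whether it can be a Jordan curve. We prove that it cannot. More generally, a Julia set that is homeomorphic to a closed manifold is either $S^n$ or a rational homology sphere of dimension $n-1$. These results follow from a theorem on parabolic basins: the iterates of a compact subset of such a basin become arbitrarily small compared with their distance from the Julia set.
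\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}

A quasiregular self-mapping of $S^n=\R^n\cup\{\infty\}$ is uniformly quasiregular if a single constant bounds the distortion of all its iterates. Since Iwaniec and Martin \cite{IM} found non-injective examples in higher dimensions, these mappings have served as the counterpart in space of rational functions. A basic problem is to decide which compact sets arise as their Julia sets. For $n\ge3$, the known examples include tame and wild Cantor sets \cite{IM,FW}, the whole of $S^n$, spheres and discs of dimension $n-1$ \cite{M1,M2}, Cantor sets of spheres \cite{FM1} and line segments \cite{FM2}.

The simplest Julia set in the plane, the circle, is missing from this list. Fletcher and Martin \cite{FM2} proved that if $n\ge3$ and a Julia set is a Jordan curve, then it has no subarc of bounded turning. In particular, it is not a quasicircle. They observed that a cycle linking the curve would link it for all time, and deduced that the complement would be a parabolic basin in which each step of an orbit is at least a fixed fraction of the distance to the curve. The curve would then have to fold back on itself at arbitrarily small scales. Whether such a curve can exist is the question left open in \cite{FM2}.

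For rational functions, the Leau--Fatou flower theorem rules out parabolic basins of this kind. It shows that the iterates of a compact set shrink much faster than they approach the Julia set; see \cite[\S10]{Mil}. That argument rests on the Taylor expansion at the fixed point. In higher dimensions, Hinkkanen, Martin and Mayer \cite{HMM} classified the invariant Fatou components, but they also showed that the Leau--Fatou linearization has no quasiconformal analogue.

\subsection{Statement of results}

Throughout, $n\ge2$ and $f:S^n\to S^n$ is uniformly quasiregular and not injective. We write $J(f)$ and $F(f)$ for its Julia and Fatou sets, and $\chi$ for chordal diameter and distance. Parabolic basins and rotation domains are defined in Section~2. The following term is borrowed from the iteration theory of the disc; compare \cite{F}.

\begin{definition}
A parabolic basin $U$ of $f$ has \emph{zero step} if, for every non-empty compact set $Z\subset U$,
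\[
\frac{\chi(f^k(Z))}{\chi(f^k(Z),J(f))}\to0\qquad\text{as }k\to\infty.
\]
\end{definition}

\begin{theorem}
\label{mainthm}
Every parabolic basin of $f$ has zero step.
\end{theorem}

The proof is by contradiction. The uniform perfectness of the Julia set, proved by Fletcher and Nicks \cite{FN}, makes the rescaled iterates on the basin a normal family. If the step is not zero, then their limits are non-constant. We take a small ball that meets the Julia set near a late point of an orbit, and pull it back along that orbit. A modulus estimate shows that the ball survives the whole journey. This produces a fixed neighbourhood of a Julia point with arbitrarily small forward images, which is impossible.

The difficulty is that the pulled-back ball may grow long thin tentacles that return to their starting place many times. Modulus estimates and a count of returns also appear in the proof given in \cite{FM2} for curves of bounded turning. Here no geometric hypothesis is available. Instead we use the fact that a path which returns $\nu$ times gains a factor $\nu$ in the modulus estimate, and this cancels the loss caused by the overlapping of its images.

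Theorem~\ref{mainthm} leads to the answer to the question of Fletcher and Martin.

\begin{theorem}
\label{thm2}
Let $n\ge3$. Then $J(f)$ is not a Jordan curve. More generally, if $J(f)$ is homeomorphic to a closed manifold, then either $J(f)=S^n$, or $J(f)$ is an $(n-1)$-manifold with the rational homology of $S^{n-1}$.
\end{theorem}

No tameness or metric regularity is assumed. On the way to Theorem~\ref{thm2}, we extend to all dimensions the classical fact that an attracting or parabolic basin of a rational function is either simply or infinitely connected.

\begin{theorem}
\label{thm3}
\mbox{}
\begin{enumerate}
\item Let $U$ be a periodic component of $F(f)$ that is not a rotation domain. Then for each $k\ge1$, the space $H_k(U;\Q)$ is either zero or infinite-dimensional.
\item Suppose that $F(f)$ is non-empty and has finitely many components. Then for $0\le k\le n-2$, the reduced \v{C}ech cohomology of $J(f)$ in degree $k$, with rational coefficients, is either zero or infinite-dimensional.
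\end{enumerate}
\end{theorem}

\begin{remarks}
\mbox{}
\begin{enumerate}
\item Both alternatives in Theorem~\ref{thm2} occur, by Mayer's Latt\`es type and power type mappings \cite{M1}. We do not know whether a rational homology sphere other than $S^{n-1}$ can occur. By Theorem~\ref{thm3}, if $n\ge3$ and a Julia set is a finite graph, then it is a tree.
\item Theorem~\ref{mainthm} uses the behaviour of $f$ across the boundary of the basin. Fletcher \cite{F} has constructed non-injective uniformly quasiregular self-mappings of a ball whose step is positive.
\item It is not shown in \cite{HMM} that the iterates on a parabolic basin converge to a single point. This is proved in \cite{F} for uniform domains with uniformly perfect boundary, and in \cite{FM2} when the Julia set is a Jordan curve. We neither assume nor prove it here. Lemma~\ref{slow} below is what allows us to do without it.
\end{enumerate}
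\end{remarks}

Section~2 collects the known results that we need and proves one modulus inequality. We prove Theorem~\ref{mainthm} in Section~3. In Section~4 we deduce Theorems~\ref{thm2} and~\ref{thm3}, and show that every parabolic basin contains a branch point.

\section{Preliminaries}

We write $B(x,r)$ and $\cB(x,r)$ for open and closed Euclidean balls, and put $A(x,r,s)=B(x,s)\setminus\cB(x,r)$. The symbols $\diam$ and $\dist$ refer to the Euclidean metric.

\subsection{Quasiregular mappings}

Our reference for this subject is \cite{R}. A $K$-quasiregular mapping is one whose inner and outer dilatations are at most $K$. In particular, it satisfies $|h'|^n\le KJ_h$ almost everywhere. An injective $K$-quasiregular mapping is $K$-quasiconformal, and so is its inverse. A non-constant quasiregular mapping $h$ is open, discrete and sense-preserving. Its branch set $B_h$ consists of the points at which it is not a local homeomorphism, that is, at which the local index $i(x,h)$ exceeds~$1$.

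We need Miniowitz's version of Montel's theorem, in the form that allows the omitted values to move.

\begin{theorem}[\cite{Mi}]
\label{montel}
There is an integer $q=q(n,K)$ with the following property. Let $\varepsilon>0$, and let $\mathcal F$ be a family of $K$-quasiregular mappings from a domain $G\subset S^n$ to $S^n$. If each member of $\mathcal F$ omits $q$ points whose mutual chordal distances are at least $\varepsilon$, then $\mathcal F$ is normal.
\end{theorem}

A locally uniform limit of $K$-quasiregular mappings is $K$-quasiregular or constant. The stability of the topological degree therefore gives Hurwitz's theorem in the following form.

\begin{lemma}
\label{hurwitz}
Suppose that $K$-quasiregular mappings $h_i$ converge locally uniformly on a domain $G$ to a non-constant mapping $h$. Let $V\subset G$ be a neighbourhood of a point $x$. Then some fixed neighbourhood of $h(x)$ is contained in $h_i(V)$ for all large $i$.
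\end{lemma}

Quasiconformal mappings are quasisymmetric away from the boundary.

\begin{lemma}[{\cite[Theorem 2.4]{Va2}}]
\label{qs}
There is an increasing homeomorphism $\eta$ of $[0,\infty)$, depending only on $n$ and $K$, such that every $K$-quasiconformal embedding $h:B(x,2r)\to\R^n$ satisfies
\[
|h(u)-h(w)|\le\eta\left(\frac{|u-w|}{|u-v|}\right)|h(u)-h(v)|
\]
for $u,v,w\in\cB(x,r)$ with $u\ne v$.
\end{lemma}

\subsection{Iteration}

From now on, $K$ is a constant such that every iterate $f^k$ is $K$-quasiregular. The Fatou set is the largest open set on which the iterates form a normal family, and the Julia set is its complement. Both sets are completely invariant, and neither changes when $f$ is replaced by an iterate. The Julia set is infinite, and $f$ maps each component of $F(f)$ properly onto a component of $F(f)$.

\begin{theorem}[\cite{FN}]
\label{up}
The Julia set $J(f)$ is uniformly perfect. In particular, if $J(f)\subset\R^n$, then there is $a>1$ such that $J(f)$ meets $\{x:r\le|x-y|\le ar\}$ whenever $y\in J(f)$ and $0<ar<\frac12\diam J(f)$.
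\end{theorem}

The next statement follows from \cite[Proposition 3.2]{HMM}, since $J(f)$ is compact, invariant and disjoint from the exceptional set.

\begin{lemma}
\label{expand}
If an open set $V$ meets $J(f)$, then $J(f)\subset f^k(V)$ for all large $k$.
\end{lemma}

We use the classification of invariant components from \cite[Propositions 4.6 and 4.9]{HMM}, as formulated in \cite[Theorem 2.3]{FM2}. By a limit function on $U$ we mean a locally uniform limit of a subsequence of $(f^k|_U)$.

\begin{theorem}
\label{class}
Let $U$ be a component of $F(f)$ with $f(U)\subset U$. Then exactly one of the following holds.
\begin{enumerate}
\item The iterates converge locally uniformly on $U$ to a fixed point in $U$.
\item Every limit function on $U$ is constant, and its value is a fixed point of $f$ in $\partial U$.
\item Some limit function on $U$ is non-constant, and $f:U\to U$ is a homeomorphism.
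\end{enumerate}
\end{theorem}

In these three cases we call $U$ an \emph{attracting basin}, a \emph{parabolic basin} and a \emph{rotation domain} respectively. A component of period $p$ is called a rotation domain if it is one for $f^p$.

The following fact is also well known; see \cite{HMM}.

\begin{lemma}
\label{nobranch}
A fixed point $p\in J(f)$ does not belong to $B_f$.
\end{lemma}

\begin{proof}
We may assume that $p\in\R^n$. If $p\in B_f$, then $i(p,f^k)\ge2^k>K$ for some $k$. By \cite[Theorem III.4.7]{R}, there is $\mu>1$ such that $|f^k(x)-p|=O(|x-p|^{\mu})$ as $x\to p$. Hence $f^k$ maps a small ball about $p$ into itself, and $p\in F(f)$.
\end{proof}

\subsection{Modulus}

The modulus $M(\Gamma)$ of a path family $\Gamma$ is the infimum of $\int\sigma^n$ over the Borel functions $\sigma\ge0$ that satisfy $\int_\gamma\sigma\,ds\ge1$ for every locally rectifiable $\gamma\in\Gamma$. We use the following standard facts, for which see \cite{Va1} and \cite[Section 5]{Vu}. The modulus is subadditive, and $M(\Gamma)\le M(\Gamma')$ if every path in $\Gamma$ has a subpath in $\Gamma'$. Families $\Gamma_1,\dots,\Gamma_m$ are called \emph{separate} if they lie in pairwise disjoint Borel sets. In that case
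\begin{equation}
\label{parallel}
M(\Gamma_1\cup\dots\cup\Gamma_m)=\sum_{s=1}^m M(\Gamma_s).
\end{equation}
If, in addition, every path in $\Gamma$ has a subpath in each $\Gamma_s$, then
\begin{equation}
\label{serial}
M(\Gamma)^{1/(1-n)}\ge\sum_{s=1}^m M(\Gamma_s)^{1/(1-n)}.
\end{equation}

Our lower bounds come from the next lemma.

\begin{lemma}[{\cite[Theorem 10.12]{Va1}}]
\label{spheres}
Let $E_1$ and $E_2$ be disjoint sets, each of which meets $\partial B(x,t)$ for all $t\in(r,s)$. Then the family of paths joining $E_1$ to $E_2$ in $A(x,r,s)$ has modulus at least $c_n\log(s/r)$, where $c_n>0$ depends only on $n$.
\end{lemma}

Our upper bounds come from running the usual proof of the $K_O$-inequality for several mappings at once.

\begin{lemma}
\label{sum}
Let $O\subset\R^n$ be open, and let $h_0,\dots,h_\ell:O\to\R^n$ be injective and $K$-quasiconformal on each component of $O$. Suppose that no point lies in more than $\nu$ of the sets $h_l(O)$. Let $\sigma\ge0$ be a Borel function. Let $\Gamma$ be a family of compact paths in $O$ such that
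\[
\sum_{l=0}^{\ell}\left(\int_{h_l\circ\beta}\sigma\,ds\right)^n\ge1
\]
whenever $\beta\in\Gamma$ and all the paths $h_l\circ\beta$ are rectifiable. Then $M(\Gamma)\le K\nu\int_{\R^n}\sigma^n$.
\end{lemma}

\begin{proof}
Let $L_l(x)=\limsup_{x'\to x}|h_l(x')-h_l(x)|/|x'-x|$, so that $L_l=|h_l'|$ almost everywhere. On $O$ put
\[
P=\left(\sum_{l=0}^{\ell}\big((\sigma\circ h_l)L_l\big)^n\right)^{1/n},
\]
and put $P=0$ elsewhere. By Fuglede's theorem \cite[Theorem 28.2]{Va1}, every $\beta\in\Gamma$ outside a family of modulus zero is rectifiable, and each $h_l$ is absolutely continuous on it. For such $\beta$, Minkowski's inequality gives
\[
\int_\beta P\,ds\ge\left(\sum_l\Big(\int_\beta(\sigma\circ h_l)L_l\,ds\Big)^n\right)^{1/n}
\ge\left(\sum_l\Big(\int_{h_l\circ\beta}\sigma\,ds\Big)^n\right)^{1/n}\ge1.
\]
Therefore
\[
M(\Gamma)\le\int_O P^n\le K\sum_l\int_O(\sigma\circ h_l)^nJ_{h_l}
=K\sum_l\int_{h_l(O)}\sigma^n\le K\nu\int_{\R^n}\sigma^n.\qedhere
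\]
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Let $U$ be a parabolic basin. M\"obius transformations are bi-Lipschitz in the chordal metric, so after a conjugation we may assume that $\infty\in F(f)$. Then $J=J(f)$ is a compact subset of $\R^n$. Orbits in $U$ approach $J$, so we may test for zero step in the Euclidean metric.

Let $\Lambda\subset J$ be the set of values of the limit functions on $U$. Choose $z_0\in U$, and write
\[
z_k=f^k(z_0),\qquad \delta_k=\dist(z_k,J).
\]
Since all limit functions are constant, $\Lambda$ is the set of accumulation points of $(z_k)$, and
\begin{equation}
\label{shrink}
\dist(z_k,\Lambda)\to0,\qquad \max_{x\in Z}|f^k(x)-z_k|\to0
\end{equation}
for every compact $Z\subset U$. In particular $\delta_k\to0$ and $|z_{k+1}-z_k|\to0$. The latter implies that $\Lambda$ is connected. Thus $\Lambda$ is a point or a non-degenerate continuum, and it consists of fixed points.

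By Lemma~\ref{nobranch}, $f$ is injective near each point of $\Lambda$. It follows that $f$ is injective on a neighbourhood of $\Lambda$. Indeed, otherwise there would be points $x_i\ne x_i'$ with $f(x_i)=f(x_i')$, converging to $p,p'\in\Lambda$. Then $p=f(p)=f(p')=p'$, contrary to injectivity near $p$. Fix a bounded open set $N\supset\Lambda$ such that $f|_N$ is injective and $f(N)$ is bounded, and let
\[
g=(f|_N)^{-1}:f(N)\to N.
\]
Each iterate $g^l$ is defined on an open set and satisfies $f^l\circ g^l=\mathrm{id}$ there. It is therefore injective and $K$-quasiconformal. Fix $\rho$ with $0<2\rho<\diam J$ such that
\begin{equation}
\label{rho}
\{x:\dist(x,\Lambda)<2\rho\}\subset N\cap f(N).
\end{equation}

We are free to replace $z_0$ by a later point of its orbit. Hence we may assume that
\begin{equation}
\label{smalldelta}
a(2a)^q\delta_k<\tfrac12\diam J\qquad(k\ge0),
\end{equation}
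with $q$ and $a$ as in Theorems~\ref{montel} and~\ref{up}. We may also assume that there is a ball $B=B(z_0,2b)$, with closure in $U$, such that $f^k(B)\subset N$ for all $k\ge0$. Then
\begin{equation}
\label{back}
g^l(f^k(x))=f^{k-l}(x)\qquad(x\in B,\ 0\le l\le k).
\end{equation}
By \eqref{shrink}, $f^m(B)$ misses $B$ for all large $m$. Since $z_0$ is not periodic, we can shrink $B$ so that this holds for all $m\ge1$. By \eqref{back}, the sets $f^k(B)$, $k\ge0$, are then pairwise disjoint. Put $B_0=B(z_0,b)$.

We now rescale the iterates by the distance to the Julia set. Noting that $B(z_k,\delta_k)\subset U$, define
\[
\varphi_k(x)=\frac{f^k(x)-z_k}{\delta_k}\quad(x\in U),\qquad
\varphi_{k,l}(x)=\frac{f^l(z_k+\delta_kx)-z_{k+l}}{\delta_{k+l}}\quad(|x|<1).
\]

\begin{lemma}
\label{normal}
The families $\{\varphi_k:k\ge0\}$ and $\{\varphi_{k,l}:k,l\ge0\}$ are normal.
\end{lemma}

\begin{proof}
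Each of these mappings is $K$-quasiregular and omits $(J-z_m)/\delta_m$ for some $m$. Let $y\in J$ be a point nearest to $z_m$. By Theorem~\ref{up} and \eqref{smalldelta}, there are $w_1,\dots,w_q\in J$ with
\[
(2a)^i\delta_m\le|w_i-y|\le a(2a)^i\delta_m.
\]
The points $(w_i-z_m)/\delta_m$ lie in a fixed ball and have mutual distances at least $1$. Theorem~\ref{montel} now applies.
\end{proof}

For the rest of this section, we suppose for a contradiction that $U$ does not have zero step.

\begin{lemma}
\label{fat}
There is $c\in(0,1)$ such that
\[
B(f^k(x),c\delta_k)\subset f^k(B(x,b))\qquad(x\in B_0,\ k\ge0).
\]
\end{lemma}

\begin{proof}
Suppose first that a subsequence $(\varphi_{k_i})$ converges to a constant. This constant is $0$, because $\varphi_k(z_0)=0$. Let $Z\subset U$ be compact. For large $i$ and all $k\ge k_i$, we have $\varphi_k=\varphi_{k_i,k-k_i}\circ\varphi_{k_i}$ on $Z$. The mappings $\varphi_{k,l}$ fix $0$ and are equicontinuous there, so the whole sequence $(\varphi_k)$ tends to $0$ uniformly on $Z$. This says that $U$ has zero step. Hence the closure of $\{\varphi_k\}$ contains no constant.

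If the lemma were false, there would be indices $k_i$, points $x_i\in B_0$, and points $w_i\notin\varphi_{k_i}(B(x_i,b))$ with $|w_i-\varphi_{k_i}(x_i)|\to0$. After passing to a subsequence, $x_i\to x$ and $\varphi_{k_i}\to\varphi$, where $\varphi$ is non-constant. Then $w_i\to\varphi(x)$, which contradicts Lemma~\ref{hurwitz} with $V=B(x,b/2)$.
\end{proof}

The next lemma says that $f$ moves slowly near most of $\Lambda$. It does not depend on the assumption just made.

\begin{lemma}
\label{slow}
There are constants $H,C\ge1$ and $0<r_0\le\min\{\rho/64,1/3\}$ with the following property. For every $r\in(0,r_0)$, there are a finite set $Q\subset\Lambda$ and positive integers $T(p)$, $p\in Q$, such that:
\begin{enumerate}
\item the balls $B(p,r)$, $p\in Q$, cover $\Lambda$;
\item if $p\in Q$ and $E\subset\cB(p,4r)$ is compact with $\diam E\ge r$, then
\[
f^m(E)\subset B(p,Hr)\quad\text{and}\quad\diam f^m(E)\ge r/H\qquad(0\le m<T(p));
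\]
\item $\sum_{p\in Q}1/T(p)\le C\log(1/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda=\{p\}$, take $Q=\{p\}$, $T(p)=1$, $H=5$ and $C=1$. Suppose then that $\Lambda$ is a non-degenerate continuum, and require also that $32r_0\le\diam\Lambda$. Then $\Lambda$ meets $\partial B(p,t)$ whenever $p\in\Lambda$ and $0<t\le16r$.

Let $Q$ be a maximal subset of $\Lambda$ whose points have mutual distances at least $r$. This gives (i). Let $T(p)$ be the least $m\ge1$ such that $f^m(\cB(p,8r))\not\subset B(p,\rho)$. It exists by Lemma~\ref{expand}.

For $m<T(p)$, the mapping $f^m$ is $K$-quasiconformal on $B(p,8r)$, by \eqref{rho}. It fixes $p$ and a point $p'\in\Lambda$ with $|p'-p|=4r$. By Lemma~\ref{qs}, we have $|f^m(x)-p|\le4\eta(1)r$ for $x\in\cB(p,4r)$. If $u,v\in\cB(p,4r)$ and $|u-v|\ge r$, then the same lemma gives
\[
4r\le|f^m(u)-p|+|f^m(u)-p'|\le2\eta(8)\,|f^m(u)-f^m(v)|.
\]
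This proves (ii), with $H$ depending only on $n$ and $K$.

For (iii), fix an integer $T\ge1$ and let $Q_T=\{p\in Q:T(p)\le T\}$. We claim that
\begin{equation}
\label{count}
\#Q_T\le C_1T,
\end{equation}
where $C_1$ is independent of $r$ and $T$. Let $Q'$ be a maximal subset of $Q_T$ whose points have mutual distances at least $32r$. Comparing volumes shows that $\#Q_T\le65^n\,\#Q'$. For $p\in Q'$, let
\[
O_p=\{x\in B(p,16r):f^m(x)\in B(p,\rho)\text{ for }0\le m\le T\}.
\]
These sets are open and pairwise disjoint, and $O_p$ contains $\Lambda\cap B(p,16r)$.

Let $8r<t<16r$, and take the least $m$ with $f^m(\cB(p,t))\not\subset B(p,\rho)$. Then $m\le T$. The mapping $f^m$ is finite and open near $\cB(p,t)$, so the maximum of $|f^m-p|$ over this ball is attained on its boundary. Hence $\partial B(p,t)$ contains a point outside $O_p$, as well as a point of $\Lambda$. By Lemma~\ref{spheres}, the paths in $A(p,8r,16r)$ from $\Lambda$ to the complement of $O_p$ form a family of modulus at least $c_n\log2$.

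Stop such a path just before it first leaves $O_p$. We obtain a compact path $\beta$ in $O_p$ such that, for some $m\le T$, the path $f^m\circ\beta$ ends outside $B(p,3\rho/4)$. Since $\beta$ starts at a fixed point in $B(p,\rho/4)$, the length of $f^m\circ\beta$ is at least $\rho/2$. Let $\Gamma_p$ be the family of these subpaths, so that $M(\Gamma_p)\ge c_n\log2$.

The mappings $f^0,\dots,f^T$ are injective on $\bigcup_{p\in Q'}O_p$ and take this set into $N$. Apply Lemma~\ref{sum} to them, with $\nu=T+1$ and with $\sigma$ equal to $2/\rho$ on $N$ and to $0$ elsewhere. Together with \eqref{parallel}, this gives
\[
\#Q'\cdot c_n\log2\le K(T+1)(2/\rho)^n\vol(N),
\]
and \eqref{count} follows.

By \eqref{count}, the $i$th smallest of the numbers $T(p)$ is at least $i/C_1$. Hence $\sum_p1/T(p)\le C_1(1+\log\#Q)$. Since $\#Q=O(r^{-n})$, we obtain (iii).
\end{proof}

Call an index $j$ a \emph{record} if $\delta_j\le\delta_i$ for all $i\le j$. There are infinitely many records, because $\delta_k\to0$. For each $j$, choose $y_j\in J$ with $|y_j-z_j|=\delta_j$. The main step of the proof is to pull back a ball that contains both $y_j$ and $z_j$.

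\begin{lemma}
\label{key}
There is $j_0$ such that, for every sufficiently large record $j$, the mapping $g^{j-j_0}$ is defined on $B(y_j,(1+c/2)\delta_j)$ and takes this ball into $B(z_{j_0},\rho)$.
\end{lemma}

\begin{proof}
We begin by choosing the constants. Let $\omega$ be the area of the unit sphere in $\R^n$, and put
\[
\mu=c_n\log\frac{1+c}{1+c/2}.
\]
Choose $L>3$ so large that
\begin{equation}
\label{L}
2K\omega\,\big(\log(L/3)\big)^{1-n}<\mu/2,
\end{equation}
and fix an integer $\nu\ge(L/c+1)^n$. With the constants of Lemma~\ref{slow}, put $r_s=4^{-s}r_0$ for $s\ge1$. Choose $C_2$ such that
\begin{equation}
\label{C2}
2K\nu H^{2n}\vol(B(0,1))\,C\log(1/r_s)\le C_2s\qquad(s\ge1).
\end{equation}
The series $\sum s^{1/(1-n)}$ diverges, so there is an integer $s_*$ with
\begin{equation}
\label{sstar}
\left(\sum_{s=1}^{s_*}(C_2s)^{1/(1-n)}\right)^{1-n}<\mu/2.
\end{equation}
Write $r_*=r_{s_*}$. By \eqref{shrink}, there is $j_0$ such that
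\begin{equation}
\label{j0}
\dist(z_i,\Lambda)<r_*\quad\text{and}\quad f^i(B_0)\subset B(z_i,r_*)\qquad(i\ge j_0).
\end{equation}
Finally, let $j>j_0$ be any record with $4\delta_j<r_*/H$. We abbreviate
\[
\ell=j-j_0,\quad y=y_j,\quad\delta=\delta_j,\quad D=B(y,2\delta),\quad W=B(z_j,c\delta)\subset D.
\]

Let $O$ be the set of $x\in D$ such that, for $0\le l\le\ell$, the point $g^l(x)$ is defined and lies in $B(z_{j-l},\rho)$. This set is open, and the function
\[
\lambda(x)=\max_{0\le l\le\ell}|g^l(x)-z_{j-l}|
\]
is continuous on it. By \eqref{rho} and \eqref{j0}, $g$ is defined on each of the balls $B(z_{j-l},\rho)$. So if $x\in D\setminus O$, then there is $l\le\ell$ such that $g^l$ is defined near $x$ and $|g^l(x)-z_{j-l}|\ge\rho$. It suffices to prove that $B(y,(1+c/2)\delta)\subset O$.

\medskip
\emph{Step 1: the orbits that start in $W$.}
Let $x\in W$. By Lemma~\ref{fat}, $x=f^j(x')$ for some $x'\in B_0$, and by \eqref{back} we have $g^l(x)=f^{j-l}(x')$. Hence \eqref{j0} shows that
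\begin{equation}
\label{Wlambda}
W\subset O\qquad\text{and}\qquad\lambda<r_*\ \text{on }W.
\end{equation}
Since $j$ is a record, Lemma~\ref{fat} also gives $B(f^i(x'),c\delta)\subset f^i(B)$ for $i\le j$. These balls are therefore pairwise disjoint. Comparing volumes, we find that
\begin{equation}
\label{Wcount}
\#\{l\le\ell:g^l(x)\in B(y,L\delta)\}\le\nu\qquad(x\in W).
\end{equation}

\medskip
\emph{Step 2: a set whose images overlap boundedly.}
Let
\[
O'=\big\{x\in O:\#\{l\le\ell:g^l(x)\in\overline D\}<2\nu\big\}.
\]
This set is open, and it contains $W$ by \eqref{Wcount}. We claim that no point $w$ lies in more than $2\nu$ of the sets $g^l(O')$, $0\le l\le\ell$.

Let $I$ be the set of $l$ with $w\in g^l(O')$, and suppose that it is non-empty. Let $l'=\max I$, and write $w=g^{l'}(x)$ with $x\in O'$. For each $l\in I$, we have
\[
g^{l'-l}(x)=f^l(w)\in O'\subset D.
\]
So $\#I<2\nu$, by the definition of $O'$. Thus Lemma~\ref{sum} applies to $g^0,\dots,g^\ell$ on $O'$, with multiplicity $2\nu$.

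\medskip
\emph{Step 3: paths that return often.}
Let $\Gamma_0$ be the family of compact paths $\beta$ in $O'$ that start in $W$ and end at a point $x$ such that $g^l(x)\in B(y,3\delta)$ for at least $2\nu$ values of $l\le\ell$. By \eqref{Wcount}, there are at least $\nu$ values of $l$ for which $g^l\circ\beta$ crosses the ring $A(y,3\delta,L\delta)$. So Lemma~\ref{sum} applies with
\[
\sigma(w)=\frac{\nu^{-1/n}}{|w-y|\log(L/3)}
\]
on this ring and $\sigma=0$ elsewhere. Using \eqref{L}, we obtain
\begin{equation}
\label{G0}
M(\Gamma_0)\le K\cdot2\nu\cdot\nu^{-1}\omega\,\big(\log(L/3)\big)^{1-n}<\mu/2.
\end{equation}
Note that $\nu$, which depends on $L$, has cancelled.

\medskip
\emph{Step 4: paths that stray from the orbit.}
For $1\le s\le s_*$, let $\Gamma_s$ be the family of compact paths in $\{x\in O':r_s\le\lambda(x)\le2r_s\}$ that join a point where $\lambda=r_s$ to a point where $\lambda=2r_s$. We claim that
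\begin{equation}
\label{Gs}
M(\Gamma_s)\le C_2s.
\end{equation}
Write $r=r_s$, and take $Q$ and $T(p)$ from Lemma~\ref{slow}. Let $\beta\in\Gamma_s$. Choose $l$ so that $g^l$ takes the end-point of $\beta$ at which $\lambda=2r$ to a point at distance $2r$ from $z_{j-l}$. The image of the other end-point is within distance $r$ of $z_{j-l}$. Hence the image $E$ of $g^l\circ\beta$ satisfies
\[
\diam E\ge r\qquad\text{and}\qquad E\subset\cB(z_{j-l},2r).
\]
By \eqref{j0} and Lemma~\ref{slow}(i), there is $p\in Q$ with $E\subset\cB(p,4r)$.

The set $f^l(E)$ lies in $D$, so its diameter is at most $4\delta<r/H$. Lemma~\ref{slow}(ii) therefore forces $l\ge T(p)$. It also shows that each of the $T(p)$ paths
\[
g^{l-m}\circ\beta=f^m\circ g^l\circ\beta\qquad(0\le m<T(p))
\]
lies in $B(p,Hr)$ and has length at least $r/H$. Consequently Lemma~\ref{sum} applies to $\Gamma_s$ with
\[
\sigma=\frac Hr\left(\sum_{p\in Q}\frac{\mathbf 1_{B(p,Hr)}}{T(p)}\right)^{1/n}.
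\]
By Lemma~\ref{slow}(iii), we have $\int\sigma^n\le H^{2n}\vol(B(0,1))\,C\log(1/r)$. Now \eqref{Gs} follows from \eqref{C2}.

Let $\Gamma_*$ be the family of compact paths in $O'$ that join a point where $\lambda\le r_*$ to a point where $\lambda\ge2r_1$. Each of them has a subpath in every $\Gamma_s$, $1\le s\le s_*$. These families are separate, since the intervals $[r_s,2r_s]$ are disjoint. So \eqref{serial}, \eqref{Gs} and \eqref{sstar} give
\begin{equation}
\label{Gstar}
M(\Gamma_*)<\mu/2.
\end{equation}

\medskip
\emph{Step 5: conclusion.}
Suppose that $B(y,(1+c/2)\delta)\not\subset O$, and let $(1+c/2)\delta<t<(1+c)\delta$. Take the least $l$ such that $g^l(\cB(y,t))\not\subset B(z_{j-l},\rho)$. The mapping $g^l$ is defined and open near $\cB(y,t)$, so the maximum of $|g^l-z_{j-l}|$ over this ball is attained on its boundary. Thus $\partial B(y,t)$ meets $D\setminus O$. It also meets $W$, because $|z_j-y|=\delta$. By Lemma~\ref{spheres}, the family $\Gamma$ of paths from $W$ to $D\setminus O$ in $A(y,(1+c/2)\delta,(1+c)\delta)$ satisfies $M(\Gamma)\ge\mu$.

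Let $\gamma\in\Gamma$, and let $x$ be the first point of $\gamma$ that is not in $O'$. If $x\in O$, then $g^l(x)\in\overline D$ for at least $2\nu$ values of $l$. Stopping $\gamma$ just before $x$ then gives a path in $\Gamma_0$. If $x\notin O$, then $\lambda$ tends to $\rho>2r_1$ as $\gamma$ approaches $x$. By \eqref{Wlambda}, stopping $\gamma$ just before $x$ then gives a path in $\Gamma_*$. Hence, by \eqref{G0} and \eqref{Gstar},
\[
\mu\le M(\Gamma)\le M(\Gamma_0)+M(\Gamma_*)<\mu.
\]
This contradiction proves the lemma.
\end{proof}

We can now finish the proof of the theorem. For large records $j$, Lemma~\ref{key} provides $K$-quasiconformal embeddings
\[
h_j:B(0,1+c/2)\to B(z_{j_0},\rho),\qquad h_j(x)=g^{j-j_0}(y_j+\delta_jx).
\]
By Theorem~\ref{montel}, they converge locally uniformly along a subsequence to a mapping $h$.

The mappings $\varphi_k$ are equicontinuous at $z_0$, so there is a ball $B_1\subset B_0$ about $z_0$ such that $f^j(B_1)\subset B(z_j,c\delta_j/4)$ for all $j$. By \eqref{back}, the set $h_j(\cB(0,1+c/4))$ contains the fixed open set $f^{j_0}(B_1)$. Hence $h$ is non-constant. Moreover $h(0)\in J$, because $J$ is closed and completely invariant.

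By Lemma~\ref{hurwitz}, some ball $V$ about $h(0)$ lies in $h_j(B(0,1))$ for infinitely many $j$. For these $j$,
\[
f^{j-j_0}(V)\subset B(y_j,\delta_j).
\]
Since $\delta_j\to0$, this contradicts Lemma~\ref{expand}. The proof of Theorem~\ref{mainthm} is complete.

\section{Topology of the Fatou and Julia sets}

The duality theorems used in this section can be found in \cite[Chapter VIII]{D}.

\subsection{Homology}

Theorem~\ref{mainthm} enters through the following consequence.

\begin{lemma}
\label{absorb}
Let $U$ be an attracting or parabolic basin of $f$, and let $Z\subset U$ be compact. Then for all large $m$, the set $f^m(Z)$ lies in a round ball contained in $U$. In particular, for any coefficients and any $k\ge1$, every class in $H_k(U)$ is annihilated by some power of $f_*$.
\end{lemma}

\begin{proof}
For an attracting basin, use a ball about the fixed point. For a parabolic basin, take $z\in Z$ and use the ball about $f^m(z)$ of chordal radius $\chi(f^m(z),J(f))$. This ball lies in $U$, and it contains $f^m(Z)$ for large $m$ by Theorem~\ref{mainthm}. The last assertion follows because a singular cycle has compact support.
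\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) After passing to an iterate, we may assume that $U$ is an attracting or parabolic basin. The mapping $f:U\to U$ is proper, of some degree $d\ge1$. Let $[U]$ be the locally finite fundamental class. By Poincar\'e duality, every class in $H_k(U;\Q)$ has the form $u\frown[U]$ with $u\in H^{n-k}_c(U;\Q)$, and
\[
f_*(f^*u\frown[U])=u\frown f_*[U]=d\,(u\frown[U]).
\]
Thus $f_*$ is surjective on $H_k(U;\Q)$. If this space is finite-dimensional, then $f_*$ is also nilpotent on it, by Lemma~\ref{absorb}. So the space is zero.

(ii) Since $f(F(f))=F(f)$, the mapping $f$ permutes the finitely many components of $F(f)$. After passing to an iterate, each of them is completely invariant. Then $f$ has degree at least $2$ on each component, and none is a rotation domain. By (i), $H_k(F(f);\Q)$ is zero or infinite-dimensional for $1\le k\le n-1$. Alexander duality identifies this space with the reduced \v{C}ech cohomology of $J(f)$ in degree $n-1-k$.
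\end{proof}

\subsection{Jordan curves and manifolds}

A non-orientable manifold can be rationally acyclic, so we shall also need a linking class with coefficients in $\Z/2$. For Jordan curves, the invariance of the linking class is due to Fletcher and Martin \cite[Theorem 1.4]{FM2}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $J=J(f)$ and $F=F(f)$. Suppose that $J\ne S^n$ is a closed manifold of dimension $m$. Then $m\ge1$ because $J$ is infinite, and $m\le n-1$ by invariance of domain. The cohomology of $J$ is finite-dimensional, so $F$ has finitely many components by Alexander duality. Theorem~\ref{thm3}(ii) shows that $J$ is connected and that
\[
H^k(J;\Q)=0\qquad(1\le k\le n-2).
\]
Since $n\ge3$, this already excludes Jordan curves.

If $m=n-1$, then $H^{n-1}(J;\Z/2)=\Z/2$, so $F$ has exactly two components. Hence $H^{n-1}(J;\Q)=\Q$, and $J$ is a rational homology sphere.

It remains to exclude the case $1\le m\le n-2$, in which $F$ is connected. From now on, coefficients are in $\Z/2$. For $n\ge3$, the branch set of $f$ contains no non-degenerate forward invariant continuum \cite[Lemma 2.2]{FM2}. So there is a point of $J$ outside $B_f$. It has an open neighbourhood $V$ on which $f$ is injective and for which $V\cap J$ is connected. By complete invariance, $f(V)\cap J=f(V\cap J)$ is connected too.

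For any open set $G\subset S^n$, duality gives an isomorphism
\[
H_{n-m}(G,G\setminus J)\cong H^m_c(G\cap J),
\]
which is natural for inclusions. If $G\cap J$ is non-empty and connected, it follows that inclusion induces an isomorphism
\[
H_{n-m}(G,G\setminus J)\to H_{n-m}(S^n,F)\cong\Z/2.
\]
This applies to $G=V$ and to $G=f(V)$. Since $f$ maps the pair $(V,V\setminus J)$ homeomorphically onto $(f(V),f(V)\setminus J)$, we conclude that $f_*$ is the identity on $H_{n-m}(S^n,F)$.

As $2\le n-m\le n-1$, the boundary homomorphism identifies this group with $H_{n-m-1}(F)$, and $n-m-1\ge1$. But $f$ is not injective on $F$, so $F$ is an attracting or parabolic basin. This contradicts Lemma~\ref{absorb}.
\end{proof}

\subsection{Branch points}

Fatou proved that every cycle of parabolic basins of a rational function contains a critical point. Theorem~\ref{mainthm} yields the same conclusion in every dimension.

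\begin{corollary}
Every parabolic basin $U$ of $f$ meets the branch set $B_f$.
\end{corollary}

\begin{proof}
Suppose not. Then $f:U\to U$ is a proper local homeomorphism, hence a covering, and so it is injective on the fundamental group. By Lemma~\ref{absorb}, some iterate of any given loop is null-homotopic in $U$. Therefore $U$ is simply connected, and $f:U\to U$ is a homeomorphism.

With the normalization and notation of Section~3, consider
\[
\psi_k(x)=(f^k|_U)^{-1}(z_k+\delta_kx)\qquad(|x|<1).
\]
These mappings are $K$-quasiconformal and omit $J(f)$, so they form a normal family. By Theorem~\ref{mainthm}, the points $x_k=(z_{k+1}-z_k)/\delta_k$ tend to $0$. Since $\psi_k(0)=z_0$ and $\psi_k(x_k)=z_1$, equicontinuity gives $z_1=z_0$. This is impossible, because the orbit of $z_0$ approaches $\partial U$.
\end{proof}

\end{document}
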